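# Universal Computation with Optical Biocomputers

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

This paper shows how a deposit on an audio CD can be made to carry out any computation, with the error correction circuit of the player acting as the processor. Jones [1] cultured fungi and bacteria on optical discs, captured the resulting glitch in sound and images, and proposed that disc, deposit and player form a *molecular computer*. Boolean operations were identified by inspecting the output, and it was suggested that such a device might realise cellular automaton rules and a universal Turing machine. No deposit with a known truth table was given, and to my knowledge the suggestion has not been proved since. It is proved here for a precise model of the disc and player that uses the standard CD code.

There are three main results. First, covering twelve bytes makes the player execute an exact Toffoli gate, and hence NAND, without any uncorrectable error being reported. For a player whose first stage corrects one error, twelve is the smallest possible number. Second, an explicit pattern of 72 covered bytes in every 1560 frames runs the Rule 110 automaton when the disc is copied repeatedly. Third, a single periodic deposit simulates a universal Turing machine with linear slowdown, and a single finite deposit already gives a PSPACE-complete prediction problem.

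The recording can be pictured as a conveyor belt, and the deposit as a line of work stations. Each copy moves the belt forward by the same distance. The operator never inspects the data or alters the deposit, so every logical decision is made by the decoder.

These results are theorems, and no experiments are reported. They assume that single bytes can be covered, and that a covered byte reads as a fixed value.

Section 2 reviews earlier work on computing with errors, and Section 3 describes the mechanism and its physical scale. Section 4 defines the model and the deposits. Section 5 presents the gates and automata, while Section 6 draws the consequences for universality and identifies read conditions under which it fails. Section 7 contains the proofs, and Section 8 lists what remains open.

## 2 Historical Overview of Computing with Errors

The closest earlier work is [1], where deposits are used to generate unpredictable variation. In the same year La Clair and Burkart [2] used a CD player to detect molecules bound to a disc, and Li, Ou and Yu [3] later read bioassays with standard drives. In these studies the errors serve as a measurement. A separate line of work on *fungal automata* has established circuit embeddings and P-completeness [4-6], but it concerns abstract grid rules inspired by hyphae and involves no disc or decoder.

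The idea of making a device compute something it was never designed for is also well established. Parasitic computing used internet checksums to test candidate solutions [7]. Computer security has the notion of a *weird machine* [8], including one assembled from the operations of an image decoder [9]. Memory cells stuck at a fixed value were studied by Kuznetsov and Tsybakov [10], and Patel et al. [11] used data-dependent errors to provoke miscorrections that reveal a hidden code.

The present construction also borrows the Toffoli gate [12], the pipeline principle of systolic arrays [13], and the usual embedding of a Turing machine in a cellular automaton [14]. What is new is a controlled gate made from Reed–Solomon miscorrection, together with its optimal size and the universality of the disc system built from it.

## 3 Glitch, Resolution and Miscorrection

A covered byte is wrong only when it differs from the value that the player reads in its place. The number of errors therefore depends on the recording, and a decoder that counts errors is sensing the data. A CD player has two decoding stages. The first flags damaged words, and the second uses those flags to repair the audio. If the second stage receives one hidden error and at most two flags, it restores the original. If it receives one hidden error and four flags, it has no redundancy left and accepts a different codeword. Arranging for two stored bits to supply two flags each turns this miscorrection into an AND operation.

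One byte occupies about 5 µm of track, which is comparable to a yeast cell. However, the laser is out of focus at the outer surface of the disc, so a deposit that selects single bytes would have to lie close to the reflective layer. The surface colonies of [1] do not provide this resolution.

## 4 Model and Methods

*4.1 The CD-Audio Code*

The following facts about the Cross Interleaved Reed–Solomon Code are taken from [15, Annex C]. Bytes are elements of GF(256), with primitive element $\alpha$. Audio is divided into frames of 24 bytes, at 7350 frames per second. After a fixed rearrangement, each group of 24 bytes is completed to a *C2 word* with positions $0,\dots,27$, of which $12,\dots,15$ hold parity. Byte $j$ of C2 word number $s$ becomes byte $j$ of *C1 word* number $s+4j$. Each C1 word has four more parity bytes, in positions $28,\dots,31$. Positions within a word will be called *lanes*.

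With $X_j=\alpha^{-j}$, the checks for either kind of word are equivalent to

$$\sum_j y_jX_j^h=0,\qquad h=0,1,2,3.$$

Both codes have minimum distance 5. The player undoes the final delays and parity inversion before decoding, so a place on the track can be identified with a lane of a C1 word. Delaying the audio by one frame increases every word number by one.

For any set $J$ of five lanes, Lagrange interpolation shows that

$$y_j=\prod_{k\in J\setminus\{j\}}(X_j+X_k)^{-1}\quad(j\in J),\qquad y_j=0\quad(j\notin J)\tag{1}$$

satisfies the checks. All five entries on $J$ are nonzero.

Only words numbered by multiples of four are needed. Call C2 word $4r$ *row* $r$, and C1 word $4k$ *column* $k$. Row $r$ then meets column $r+j$ in lane $j$, for $0\le j\le27$, and meets no other C1 word.

*4.2 Deposits and Playback*

A *deposit* is a set of covered bytes on the track. The standard does not prescribe a decoder, so the following behaviour is assumed.

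- **(A1)** Every covered byte is read as one fixed byte $\beta$, with no warning to the decoder. Other bytes are read correctly.
- **(A2)** The C1 stage has a radius $t\in\{1,2\}$. If a codeword lies within distance $t$ of the word read, that codeword is passed on. Otherwise all 28 outgoing bytes are flagged.
- **(A3)** The C2 stage, given $f$ flags, outputs the codeword that disagrees with $e$ unflagged bytes, where $2e+f\le4$. There is at most one such codeword. If there is none, the stage reports a failure and the audio is concealed in some way.

The choice $t=1$ is the textbook one [16, Section 5.6]. A player that corrects two errors but flags the word also counts as $t=1$. A play is *clean* if the C2 stage never reports a failure, in which case concealment is never used.

The *value* of an audio byte will mean its sum with $\beta$. Covering an audio byte of value $v$ therefore adds the error $v$.

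*4.3 Formatting the Recording*

Let $c$ be the C2 codeword (1) on lanes $\{0,1,7,26,27\}$. Let $d$ be the C1 codeword (1) on lanes $\{2,3,4,5,7\}$, scaled so that $d_7=c_7$. A *formatted* recording stores bits $z_n$, for $n\in\mathbb Z$, as in Table 1.

| Name | Word | Lanes | Values |
|---|---|---|---|
| Register $n$ | row $26n$ | $j=0,1,7,26,27$ | $z_nc_j$ |
| Junction $n$ | columns $26n+\varepsilon$, $\varepsilon=0,1$ | $2,3,4$ | $c_\varepsilon$ |
| Junction $n$ | the same two columns | $24,25$ | $c_{26+\varepsilon}$ |
| Injector $n$ | column $26n+7$ | $j=2,3,4,5$ | $d_j$ |

TABLE 1. The reserved bytes. The last three lines are constants.

These are 19 distinct audio bytes in every 104 frames. The other 2477 audio bytes may hold any sound. Note that column $26n+\varepsilon$ also contains $z_nc_\varepsilon$ in lane $\varepsilon$, and $z_{n-1}c_{26+\varepsilon}$ in lane $26+\varepsilon$. A junction can therefore sense the register on either side of it.

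*4.4 Stations*

Junction $k$ is *set* by covering the following lanes in each of its columns $26k+\varepsilon$:

- to set it to $1$, lanes $2,\dots,t+2$;
- to set it to $z_k$, lanes $2,\dots,t+1$ and lane $\varepsilon$;
- to set it to $z_{k-1}$, lanes $24,\dots,t+23$ and lane $26+\varepsilon$.

A *station* at register $n$ has inputs $a\in\{1,z_{n-1},z_n\}$ and $b\in\{1,z_n,z_{n+1}\}$. It sets junction $n$ to $a$, sets junction $n+1$ to $b$, and covers lanes $2,\dots,5$ of injector $n$. This takes $4t+8$ bytes, which is 12 when $t=1$ and 16 when $t=2$. Stations are always placed at least two registers apart, so they share no junction.

*4.5 Re-Recording*

Fix an integer $m\ge2$. One *generation* consists of playing the disc, delaying the output by $104m$ frames, and recording it on a track that carries the same deposit. The delay preserves the format.

*Track position* $p$ is the place originally occupied by register $p$. After $g$ generations, register $n$ lies at position $n+gm$. Stations stay at fixed positions and act on whichever registers are there. The track is idealised as infinite, although any finite part of a computation depends on only a finite stretch.

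## 5 Gate and Automaton Results & Discussion

**Theorem 1.** *Play a formatted recording through any collection of stations. The play is clean. Each register carrying a station is replaced by*

$$z_n\oplus ab,$$

*with $a$ and $b$ evaluated before the play. Every audio byte outside these registers is reproduced exactly.*

The following operations are therefore available in one play.

**Not:** the inputs $(1,1)$ invert the register.

**Add:** the inputs $(z_{n-1},1)$ or $(1,z_{n+1})$ add a neighbouring bit modulo 2.

**Toffoli:** the inputs $(z_{n-1},z_{n+1})$ add the product of the neighbours. This gives AND when $z_n=0$ and NAND when $z_n=1$.

**Clear:** the inputs $(z_n,1)$ reset the register to zero.

Adding to an empty register gives COPY and FANOUT, while three successive additions give EXCHANGE. These operations, named in [1], now have exact realisations. The size of a station cannot be reduced for the textbook C1 stage.

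**Theorem 2.** *Let $t=1$. If a clean play changes the audio, then the deposit covers at least 12 bytes. This holds for every recording, whatever values the covered bytes are read as.*

Six stations are enough for Rule 110, the binary automaton whose global map is

$$\Phi(u)_i=u_i\oplus u_{i+1}\oplus u_iu_{i+1}\oplus u_{i-1}u_iu_{i+1}.\tag{2}$$

| Position | 1 | 3 | 6 | 9 | 11 | 14 |
|---|---|---|---|---|---|---|
| $a$ | $z_{n-1}$ | $1$ | $z_{n-1}$ | $z_{n-1}$ | $1$ | $z_n$ |
| $b$ | $1$ | $z_{n+1}$ | $z_n$ | $z_{n+1}$ | $z_{n+1}$ | $1$ |

TABLE 2. Stations for Rule 110. Here $n$ is the register under the station.

**Theorem 3.** *Take $m=2$, and repeat Table 2 with its positions increased by $0,15,30,\dots$. Let $u_i=0$ for $i\ge0$. Store $u_i$ in register $2i$, with the odd registers zero. Then all plays are clean, and for $q\ge0$ and $i\le7q$, track position $15q$ holds $\Phi^q(u)_i$ after $7q-i$ generations.*

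Each automaton step thus costs seven generations. For $t=1$ the deposit covers 72 bytes in every 1560 frames, and a 74-minute disc has room for about 20,000 periods. Neary and Woods [17] proved that predicting $q$ steps of Rule 110, with $q$ given in unary, is P-complete. Only a finite window of the input affects a given site, and this window can be moved to the negative sites. Predicting a register after a given number of generations, again in unary, is therefore P-complete for this one deposit.

The same can be done for any automaton with a blank state. Let $\varphi$ be a nearest-neighbour rule on states $\{0,1\}^w$, with $\varphi(0,0,0)=0$, and now write $\Phi$ for its global map. The algebraic normal form of $\varphi$ has no constant terms, so $\varphi$ is computed by a circuit of two-input XOR and AND gates without constants. Let $S$ be the number of gates and put $m=4w+S$. *Block* $i$ consists of registers $im,\dots,im+m-1$. It *holds* a state when its first $w$ registers contain that state and the rest are zero.

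**Theorem 4.** *There is a patch of $O(m^2)$ stations, lying below a position $P_0=O(m^3)$, with the following property. Let $P\ge P_0$ be a multiple of $m$, and repeat the patch with its positions increased by $0,P,2P,\dots$. Let block $i$ initially hold $u_i$, where $u_i=0$ for $i\ge0$. Then all plays are clean, and for $q\ge0$ and $i\le qP/m$, the block beginning at track position $qP$ holds $\Phi^q(u)_i$ after $qP/m-i$ generations.*

The case $q=1$ uses only one patch, and is a signal processing result. Any finite-window transformation that maps zero to zero can be applied exactly, by a finite deposit, to a stream of any length stored in the registers. Larger windows reduce to nearest neighbours by grouping symbols. The stream may represent sound samples or the pixels of an image.

## 6 Molecular Computing & Universality

A universal computer should not have to be rebuilt for each task. In both of the following results the deposit and the delay are fixed once, and the task is supplied in the recording.

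**Corollary 5.** *There is one periodic deposit that simulates a universal Turing machine. For an input of length $\ell$, the complete tape after $q$ steps passes track position $qP$ within $O(q+\ell)$ generations. It is undecidable, given the finite input, whether a halting state ever appears at one of the positions $qP$.*

An unbounded deposit is unnecessary when memory is bounded. Regard a formatted recording of $N$ registers as a loop, where $m$ divides $N$, and rotate it by $m$ registers after each play.

**Corollary 6.** *There is one finite deposit for which the following problem is PSPACE-complete: given a loop long enough to carry the deposit, does the block at track position $0$ ever hold a designated accepting state?*

The way in which a deposit is read matters. Two natural alternatives to (A1) rule out the gates of Theorem 1.

**Proposition 7.** *(a) If the errors added by the deposit do not depend on the recording, then a clean play only adds a fixed pattern to the audio bytes. No byte can control another.*

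*(b) Suppose instead that covered bytes are marked as unreadable, and that each stage fills in up to four marked or flagged bytes and otherwise fails. Then a clean play changes nothing. If failures are concealed by holding, linear interpolation or muting, each output sample is a nondecreasing function of the input samples, after any number of generations.*

In case (b), NOT, NAND and XOR are impossible for bits stored as a low and a high sample level. The presence of glitch alone is therefore not enough to supply these gates.

## 7 Mathematics of Programmed Glitch

The first step is to make sure that a junction is never miscorrected. The argument uses Peterson's syndrome determinant [18].

**Lemma 8.** *A C1 word containing exactly $t+1$ errors, all of the same nonzero value, is flagged.*

*Proof.* For $t=1$, the word is at distance 2 from the recorded codeword and at least 3 from every other.

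For $t=2$, let the errors have value $v$ and locators $X,Y,Z$, where lane $j$ has locator $X_j$. The syndromes are $\sigma_h=v(X^h+Y^h+Z^h)$. In characteristic 2,

$$\sigma_0\sigma_2+\sigma_1^2=v^2(X^2+Y^2+Z^2)+v^2(X+Y+Z)^2=0.$$

Suppose a codeword lay within distance 2. It is not the recorded one, so its distance is exactly 2. The same syndromes would then arise from two nonzero errors $v_1,v_2$ at distinct locators $U,V$. This gives $\sigma_0\sigma_2+\sigma_1^2=v_1v_2(U+V)^2\ne0$, a contradiction. ∎

*Proof of Theorem 1.* Only the junction and injector columns of stations contain errors.

Consider the C1 stage. If a junction is set to a bit $x$, then by Table 1 each of its columns contains $t+x$ errors of equal nonzero value. Both columns are corrected if $x=0$. Both are flagged if $x=1$, by Lemma 8.

At a station on register $n$, the error in the injector is $d$ with its entry in lane 7 omitted. The word read is at distance 1 from the recorded word plus $d$, so that codeword is passed on unflagged. This leaves one wrong byte in each of rows $26n+2,\dots,26n+5$, and the error $d_7=c_7$ in lane 7 of row $26n$. There are no other wrong unflagged bytes, and no row receives two.

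Now consider the C2 stage. Flagged columns are congruent to 0 or 1 modulo 26. A row meets 28 consecutive columns, so it has $f\le4$ flags. There are three cases.

1. A row with no wrong unflagged byte is restored, since $f\le4$.
2. Rows $26n+2,\dots,26n+5$ of a station meet only columns between $26n+2$ and $26n+32$. Of these, only $26n+26$ and $26n+27$ can be flagged. Hence $e=1$ and $f\le2$, and these rows are restored.
3. Row $26n$ of a station meets junction $n$ in lanes 0 and 1, and junction $n+1$ in lanes 26 and 27. Hence $f=2a+2b$. If $ab=0$, then $2e+f\le4$ and the row is restored. If $ab=1$, the recorded word plus $c$ agrees with all 24 unflagged bytes, so it is the output. Adding $c$ replaces each value $z_nc_j$ by $(z_n\oplus1)c_j$ and changes nothing else.

C2 words that are not rows never meet the deposit. No case produces a failure. ∎

*Proof of Theorem 2.* Some C2 word is decoded to a codeword other than the recorded one. Suppose it arrives with $f$ flags and $e$ wrong unflagged bytes, and that the output disagrees with $e'$ unflagged bytes. The two codewords differ in at most $e+e'+f$ lanes, so $e+e'+f\ge5$. Since $2e'+f\le4$, it follows that

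$$2e+f\ge10-(2e'+f)\ge6.$$

These $e+f$ bytes come from different C1 words. A flagged C1 word contains at least two errors. A C1 word that delivers a wrong unflagged byte was read within distance 1 of a wrong codeword, so it contains at least four. At least $4e+2f\ge12$ bytes are therefore covered. ∎

It remains to show that gates acting at different times on a moving recording combine correctly. Let a finite or infinite list of stations occupy positions $0\le p_1<p_2<\cdots$, none of them a Not station. Define the *layer* $L_k$ to apply the gate of station $k$ simultaneously to all registers $n\equiv p_k\pmod m$. Starting from the initial bits $z^{(0)}$, put $z^{(k)}=L_kz^{(k-1)}$. Let $\kappa(p)$ be the number of stations at positions less than $p$.

**Lemma 9.** *If $z^{(0)}_n=0$ for $n\ge0$, then after $g$ generations register $n$ contains $z_n^{(\kappa(n+gm))}$.*

*Proof.* A gate other than Not does nothing when its own register and both neighbours are zero. Hence $z_n^{(k)}=0$ for $n\ge k$. Since $\kappa(n)=0$ for $n<0$, and $\kappa(n)\le n$ for $n\ge0$, the claim holds for $g=0$.

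Assume it holds for $g$, and put $p=n+gm$. Among the positions $p,\dots,p+m-1$, only $p$ is congruent to $n$ modulo $m$. If there is no station at $p$, then neither the play nor any of the layers $\kappa(p)+1,\dots,\kappa(p+m)$ changes register $n$, and the claim follows.

Suppose $p=p_k$. Stations are at least two apart, so $\kappa(p-1)=\kappa(p)=k-1$ and $\kappa(p+1)=k$. Since $m\ge2$, layer $L_k$ does not change register $n+1$. Registers $n-1,n,n+1$ therefore all contain their values in $z^{(k-1)}$. By Theorem 1 the play writes $z_n^{(k)}$ into register $n$. The remaining layers up to $\kappa(p+m)$ act on other residues, so this equals $z_n^{(\kappa(p+m))}$. ∎

*Proof of Theorem 3.* Write $x_i$ for register $2i$ and $y_i$ for register $2i+1$. Initially $x_i=u_i$ and $y_i=0$. The six layers of Table 2 act as follows.

1. $y_i\leftarrow u_i$
2. $y_i\leftarrow u_i\oplus u_{i+1}$
3. $x_i\leftarrow u_i\oplus(u_{i-1}\oplus u_i)u_i=u_{i-1}u_i$
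4. $y_i\leftarrow u_i\oplus u_{i+1}\oplus u_{i-1}u_iu_{i+1}$
5. $y_i\leftarrow u_i\oplus u_{i+1}\oplus u_{i-1}u_iu_{i+1}\oplus u_iu_{i+1}$
6. $x_i\leftarrow0$

By (2), the odd registers now contain $\Phi(u)$ and the even ones are zero. The period 15 is odd, so the next six layers repeat this calculation with the parities exchanged. By induction, register $2i+q$ contains $\Phi^q(u)_i$ after $6q$ layers. After $7q-i$ generations that register is at position $15q$. Since $\kappa(15q)=6q$, Lemma 9 gives the result. ∎

*Proof of Theorem 4.* A layer performs the same operation in every block. Three Add layers exchange two adjacent registers of each block. Any two or three registers can therefore be brought together, operated on and returned, using $O(m)$ layers.

A bit can also be passed between blocks. Move the source to the last place of each block and the target to the first, apply an Add layer across the boundary, and undo the moves. The opposite direction is symmetric.

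One automaton step is now performed as follows.

1. Add the states of the left neighbour, the block itself and the right neighbour into $3w$ empty registers.
2. Evaluate the circuit for $\varphi$ in the $S$ remaining registers, using Add and Toffoli.
3. Clear the first $w$ registers and add the circuit outputs to them.
4. Clear all other registers.

This takes $K=O(m^2)$ layers, none of which is Not.

Let $p_1$ be the least integer at least $m$ having the residue required by the first layer. Let $p_{k+1}$ be the least integer at least $p_k+2$ having the residue required by the next. Then $P_0=p_K+1=O(m^3)$. Repeating the patch with period $P$ preserves residues and keeps the stations at least two apart. It also gives $\kappa(p)=qK$ for $qP\le p<qP+m$. Block $i$ occupies these positions after $qP/m-i$ generations, and Lemma 9 applies. ∎

*Proof of Corollary 5.* Represent a universal Turing machine by an automaton in which each site stores a tape symbol and, if the head is present, its state [14]. Encode a blank site without the head as zero, and place the input in sites $-\ell,\dots,-1$. After $q$ steps, all nonzero sites satisfy $-\ell-q\le i<q$. By Theorem 4 they pass position $qP$ by generation $qP/m+q+\ell$. A halting state appears at one of these positions exactly when the machine halts. ∎

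*Proof of Corollary 6.* The problem is in PSPACE, because a loop has only $2^N$ register configurations and can be simulated with a counter.

For hardness, take a fixed deterministic linear bounded automaton with a PSPACE-complete acceptance problem [19, problem AL3]. Encode it as above, with its tape and end markers in sites $-\ell,\dots,-1$, and use one copy of its patch. Choose $N$ to be the least multiple of $m$ with $N\ge P_0+(\ell+2)m$.

Compare the loop with the infinite track of Theorem 4 for $P=N$. In the four-step program above, a block stays zero if it and its neighbours start at zero. By Lemma 9, all nonzero registers therefore remain in blocks $-\ell-1,\dots,0$. This interval is at least two registers shorter than the loop, so its ends never interact. It starts at position $-(\ell+1)m$ and moves right, so it would never touch copies of the patch translated by negative multiples of $N$. Stations surrounded by zeros do nothing. Reducing positions modulo $N$ thus gives exactly the evolution of the loop, and the accepting state reaches position 0 if and only if the machine accepts. ∎

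*Proof of Proposition 7.* (a) Both stages commute with adding a codeword. Their flags and residual errors therefore depend only on the error pattern.

(b) Every unmarked byte is correct, so every successful decoding is correct. Which words fail depends only on the deposit. Each output sample is then an input sample, or a fixed nonnegative linear combination of input samples followed by rounding. Such functions are nondecreasing, as are their compositions. ∎

## 8 Conclusions

Under (A1)–(A3), the optical biocomputer proposed in [1] is universal. Its basic gate needs twelve covered bytes, which is optimal for a single-error C1 stage. A fixed deposit and repeated copying then suffice for any Turing computation, while all unreserved audio is preserved apart from the delay.

The theorems do not show that the uncontrolled colonies of [1] were computing in this way. They also do not cover DVD, or players with a weaker C2 stage. Whether a particular player satisfies (A1), and whether cells can be placed accurately enough, are experimental questions. The NAND station offers a direct test, since Theorem 1 predicts every output byte for each of its four inputs.

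Two mathematical questions remain. One is whether universality survives with no delay between generations. The other is whether it can be achieved with spots that cover whole frames, which would bring the construction closer to the scale of a growing colony.
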